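\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{\textbf{H\"older estimates for the time derivative in parabolic homogeneous $p$-Laplacian equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that viscosity solutions of
\[u_t=|\nabla u|^{2-p}\Div(|\nabla u|^{p-2}\nabla u)\]
have a H\"older continuous time derivative for every $1<p<\infty$ in two space dimensions, and for $4/3\le p\le2$ in three. When $p\le 2$, the spatial gradient is moreover Lipschitz in space. For $1<p<2$, both conclusions hold in every dimension in which $p$-harmonic functions are $C^2$.
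\end{abstract}

\section{Introduction}

For $1<p<\infty$, the equation
\begin{equation}\label{main}
u_t=\big(\delta_{ij}+(p-2)|\nabla u|^{-2}u_iu_j\big)u_{ij}
\end{equation}
describes the continuum limit of time dependent tug-of-war with noise \cite{MPR}. It is uniformly parabolic, but its coefficients are discontinuous at $\nabla u=0$. Let $Q_r=B_r\times(-r^2,0]\subset\R^n\times\R$. Jin and Silvestre \cite{JS} proved that a bounded viscosity solution in $Q_1$ has $\nabla u\in C^\alpha(Q_{1/2})$ for some small $\alpha>0$, and is H\"older continuous in time with exponent $(1+\alpha)/2$.

Andrade and Santos \cite{AS} showed that $\alpha$ can be taken close to $1$ when $p$ is close to $2$. Sobolev estimates for $u_t$ and $\nabla^2u$ were obtained in \cite{HL,DPZZ,FPS}. The closest earlier result is that of Lee and Yun \cite{LY}. They proved that $u_t$ is locally bounded for all $n$ and $p$, and deduced that $\alpha$ can be any number less than $1$ and less than the optimal exponent for $p$-harmonic functions. For the different equation $u_t=\Div(|\nabla u|^{p-2}\nabla u)$ with $p>2$, the time derivative is bounded \cite{LLYZ} and H\"older continuous \cite{KY}. The proof in \cite{KY} rests on energy estimates for a linearized equation in divergence form.

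We prove that solutions of \eqref{main} are $C^{1,\alpha}$ in space and time jointly.

\begin{thm}\label{T1}
Suppose that $n=2$ and $1<p<\infty$, or that $n=3$ and $4/3\le p\le2$. There are $\alpha\in(0,1)$ and $C$, depending only on $n$ and $p$, such that every bounded viscosity solution of \eqref{main} in $Q_1$ is continuously differentiable and satisfies
\begin{equation}\label{est1}
\|u_t\|_{C^\alpha(Q_{1/2})}+\|\nabla u\|_{C^\alpha(Q_{1/2})}\le C\|u\|_{L^\infty(Q_1)}.
\end{equation}
If $p\le2$, then also
\begin{equation}\label{est2}
\|\nabla^2u\|_{L^\infty(Q_{1/2})}\le C\|u\|_{L^\infty(Q_1)}.
\end{equation}
\end{thm}

For $p<2$ this is a case of a statement valid in all dimensions.

\begin{thm}\label{T2}
Let $n\ge2$ and $1<p<2$. If all $p$-harmonic functions on open subsets of $\R^n$ are $C^2$, then \eqref{est1} and \eqref{est2} hold.
\end{thm}

The hypothesis of Theorem \ref{T2} was proved for $n=2$ by Iwaniec and Manfredi \cite{IM}. Behn, Diening and Nowak \cite[Theorem 1.2]{BDN} proved it for $n=3$, $4/3\le p<2$, and for $n=4$, $200/101\le p<2$. They conjecture it for all $n$ and $1<p<2$.

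For $p\ne2$, the estimate for $u_t$ cannot come from one for the Hessian. When $p>2$, planar $p$-harmonic functions need not be $C^{1,1}$ \cite{IM}. For any $p\neq2$, the functions
\[
t+\delta x_2+\delta^2P(x_1/\delta),\qquad \Big(1+(p-2)\frac{P'^2}{1+P'^2}\Big)P''=1,\quad P(0)=P'(0)=0,
\]
are uniformly bounded solutions whose Hessians have no common modulus of continuity as $\delta\to0$. In this sense \eqref{est2} is optimal.

We do not prove \eqref{est1} for all $n$ and $p$. For $n\ge3$ and $p>2$ our method would need, among other things, control of the critical sets of $p$-harmonic functions, for which even unique continuation is open.

The function $u_t$ solves a linear equation whose drift is of the size of $\nabla(\nabla u/|\nabla u|)$. In \cite{LY} this drift is absorbed by a convex function of $\nabla u$, at the price of a logarithm of the regularization parameter. The logarithm is then removed with an additive error. For a H\"older estimate, the error must instead be proportional to the oscillation of $u_t$, which may be far smaller than $u_t$. Our main step, Lemma \ref{key}, achieves this by adding to $|\nabla u|$ a nonlocal term that measures how far $u$ is from being one-dimensional. A second difficulty is that the critical set may disconnect the domain. We show that a strong minimum principle holds across it. As in the work of Damascelli and Sciunzi \cite{DS} on linearized $p$-Laplace operators, the nonvanishing of the right-hand side, here $u_t$, is essential.

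Section 2 collects known estimates and a compactness lemma. Section 3 studies nearly one-dimensional solutions. Section 4 proves a local maximum principle near the critical set, and Section 5 the a priori estimate for $u_t$. The theorems follow by approximation in Section 6. Two auxiliary lemmas are proved in the appendices.

\section{Preliminaries}

The case $p=2$ is the heat equation. By \cite{IM,BDN}, we may assume throughout that
\begin{itemize}
\item[(A)] $n=2$ and $p>2$; or
\item[(B)] $n\ge2$, $1<p<2$, and $p$-harmonic functions in dimension $n$ are $C^2$.
\end{itemize}
We write $X=(x,t)$ and $Q_r(X)=X+Q_r$. Domains include their top time slice, and neighborhoods are relative to the domain.

As in \cite{JS}, we use the equations
\begin{equation}\label{reg}
u_t=a_{ij}(\nabla u)u_{ij},\qquad a_{ij}(q)=\delta_{ij}+(p-2)\frac{q_iq_j}{|q|^2+\eps^2}.
\end{equation}
A \emph{regular solution} is a smooth solution for some $\eps>0$. A \emph{solution} is a regular solution or a viscosity solution with $\eps=0$. Up to a change of $\eps$, these classes are preserved by multiplication by nonzero constants and by the rescaling
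\[u^{Y,r}(x,t)=r^{-2}\big(u(Y+(rx,r^2t))-u(Y)\big).\]
We write $u_k\to u$ for local uniform convergence together with $\eps_k\to\eps$. Limits of solutions are solutions, the comparison principle holds, and every solution is locally a limit of regular ones \cite[Sections 2 and 5]{JS}. For $\eps>0$ we use the classical solvability theory in \cite{LSU,GT}.

\begin{thm}[\cite{JS,LY,AP}]\label{known}
There are $\alpha_0>0$ and $C$, depending only on $n$ and $p$, such that every solution in $Q_1$ satisfies
\[\|\nabla u\|_{C^{\alpha_0}(Q_{1/2})}+\|u_t\|_{L^\infty(Q_{1/2})}\le C(\|u\|_{L^\infty(Q_1)}+\eps).\]
The gradient estimate persists if a bounded continuous source $g$ is added to the equation and $C\|g\|_{L^\infty}$ to the bound.
\end{thm}

The case $\eps>0$ follows from the case $\eps=0$, because $u+\eps x_{n+1}$ solves \eqref{main} in $n+1$ space variables. Accordingly, put
\[\xi=(\nabla u,\eps),\qquad m=|\xi|,\qquad \nu=\xi/m,\qquad N=m|\nabla\nu|.\]
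The \emph{critical set} is $\Sigma=\{m=0\}$. If $u_k\to u$, then $\xi_k\to\xi$ locally uniformly, and by the Schauder estimates the convergence is smooth off $\Sigma$.

Off $\Sigma$, the linearization of \eqref{reg} at $u$ is
\[Lf=a_{ij}f_{ij}+b\cdot\nabla f-f_t,\qquad b_l=2(p-2)\nu_i\partial_i\nu_l .\]
With $\lambda=\min(1,p-1)$, differentiation of the equation gives
\begin{equation}\label{lin}
Lu_t=Lu_i=0,\qquad |b|\le C\frac Nm,\qquad Lm\ge\lambda\frac{N^2}m,\qquad Lm^2\ge2\lambda|\nabla^2u|^2\ge c\,u_t^2 .
\end{equation}
The \emph{upper limit} of functions $f_k$ at $X$ is the largest subsequential limit of $f_k(X_k)$ with $X_k\to X$. The \emph{lower limit} is defined likewise. Differential inequalities for semicontinuous functions are meant in the viscosity sense. Off $\Sigma$ they pass to these limits, and the usual strong maximum principle applies.

The next two lemmas are proved in the appendices. We set $N^2/m=0$ on $\Sigma$.

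\begin{lem}[Integral estimates]\label{int}
If $u$ is a solution with $m\le K$ in $Q_2$, then $\nabla^2u\in L^2(Q_1)$, and for all $s>0$
\[\int_{Q_1}\frac{N^2}m\le CK,\qquad \int_{Q_1\cap\{m<s\}}\big(|\nabla^2u|^2+u_t^2\big)\le CKs.\]
In particular, $\nabla^2u$ and $u_t$ vanish almost everywhere on $\Sigma$.
\end{lem}

\begin{lem}[Doubling]\label{dbl}
There are $\gamma\in(0,1/2]$, $R_0$ and $C$ with the following property. Let $u$ be a solution in $Q_R$, $R\ge R_0$, with $m\le R^{1+\gamma}$ in $Q_R$ and $|u_t|\le s^\gamma$ in $Q_s$ for $1\le s\le R$. Then $\sup_{Q_2}m\le C(1+\sup_{Q_1}m)$. In case (B), $\sup_{Q_2}m\le C(1+m(0))$.
\end{lem}

A sequence of solutions $u_k$ in $Q_{R_k}$, with $R_k\to\infty$ and $u_k(0)=0$, is \emph{admissible} if $u_k/A$ satisfies the hypotheses of Lemma \ref{dbl} for some fixed $A$. In that case $u_k^{Y_k,r_k}$ is also admissible, in $Q_{R_k/(2r_k)}$, whenever $Y_k$ is bounded and $r_k\le1$.

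\begin{lem}[Compactness]\label{cpt}
Let $u_k$ be admissible and $K_k=1+\sup_{Q_1}m_k$. Along a subsequence, one of the following holds in $\R^n\times(-\infty,0]$.

\emph{Type I:} $K_k$ is bounded and $u_k\to u$.

\emph{Type II:} $K_k\to\infty$ and $u_k/K_k\to u$, where $u_t=0$. Either $\Sigma$ is empty, or we are in case (A) and $u$ is a nonconstant $p$-harmonic function.
\end{lem}

\begin{proof}
By scaling, $\sup_{Q_{2s}}m_k\le C(As^{1+\gamma}+\sup_{Q_s}m_k)$ for each $s\ge1$ and large $k$. So $m_k/K_k$ is locally bounded, and Theorem \ref{known} gives compactness. If $K_k\to\infty$, the limit has $u_t=0$ and $\sup_{Q_1}m=1$. In case (B) it also has $m\le Cm(0)$ everywhere. Theorem \ref{known} on large cylinders then shows that $\xi$ is constant.
\end{proof}

The complex gradient of a nonconstant planar $p$-harmonic function is quasiregular \cite{IM}. Hence each critical point $x_*$ is isolated, and $m\ge c|x-x_*|^J$ near it for some $J$.

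\section{Nearly one-dimensional solutions}

For $e\in\mathbb S^{n-1}$ let
\[U_e=t+\frac{(x\cdot e)^2}{2(p-1)},\qquad U=U_{e_1},\qquad L_0=(p-1)\partial_{11}+\sum_{i\ge2}\partial_{ii}-\partial_t.\]
Write $\xi'=(u_2,\dots,u_n,\eps)$ and $\varrho=|\xi'|/m$. Since $1-\nu_1^2=\varrho^2$,
\begin{equation}\label{flat}
N\le|\nabla\xi'|+\varrho|\nabla u_1|,\qquad |L_0u|\le C\big(\varrho|\nabla\xi'|+\varrho^2|\nabla^2u|\big).
\end{equation}

Suppose that $u$ is defined for all $x\in\R^n$, and that $N=0$ on a component $\Omega$ of $\{m(\cdot,t)>0\}$. Then $\nu$ is constant in $\Omega$. If $\eps>0$, this forces $\xi$ to be constant. If $\eps=0$, the symmetry of $\nabla^2u$ makes $\nabla m$ parallel to $\nu$. Then $\Omega$ is a slab $\{a<x\cdot\nu<a'\}$, possibly with infinite $a$ or $a'$, and $u$ depends only on $x\cdot\nu$ there. Note that disjoint slabs are parallel.

Call $X\in\Sigma$ \emph{typical} if $r^{-n-1}\int_{Q_r(X)}N^2/m\to0$ as $r\to0$. By Lemma \ref{int} and the Vitali covering lemma, the other points of $\Sigma$ can be covered by cylinders with $\sum r_i^{n+1}$ arbitrarily small. Integrating in time, we see that they form an $\mathcal H^{n-1}$-null set in almost every time slice.

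\begin{lem}\label{blow}
Let $X$ be typical and $r_j\to0$. A subsequence of $u^{X,r_j}$ converges to a solution $v$. If $v_t=1$ in $\Omega\times(-\infty,0]$ for some component $\Omega$ of $\{\nabla v(\cdot,0)\ne0\}$, then $v=U_e$ and $\Omega=\{x\cdot e>0\}$ for some $e$.
\end{lem}

\begin{proof}
The sequence is admissible. Its limit $v$ in Lemma \ref{cpt} has $N=0$ and $m(0)=0$, so each time slice depends on one variable. A type II limit would thus be affine with a critical point, hence constant, which is excluded. Under the additional hypothesis, $(p-1)v_{ee}=1$ in $\Omega$, where $e=\nu$. So $\Omega$ is a half-space, and all slices depend only on $x\cdot e$. By Lemma \ref{int}, $v_t=(p-1)v_{ee}$ almost everywhere. Hence $v$ is analytic in $x$, and $v=U_e$.
\end{proof}

The following linearization lemma is the source of the gain over the logarithmic estimate.

\begin{lem}\label{F}
Let $u_k\to U$ in a cylinder $Q$, with $1/2\le\partial_tu_k\le2$. Suppose that $\zeta_k=\xi_k'/\eta_k$ is locally bounded for some $\eta_k\to0$, and converges to $\phi$ off $\{x_1=0\}$. Let $\bar\zeta$ be the upper limit of $|\zeta_k|$.

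(i) For each $\theta\in(0,1)$ there is $\tau=\tau(n,p,\theta)\in(0,1)$ as follows. Suppose $X\in\{x_1=0\}$, $\bar\zeta\le\Lambda$ in $\ol Q_\rho(X)\subset Q$, and $\bar\zeta(X)\ge4\theta\Lambda>0$. Then $|\phi|\ge\theta\Lambda$ at some point of $\ol Q_\rho(X)\cap\{x_1=\tau\rho\}$.

(ii) Suppose that $\phi=0$ in $\{x_1>0\}$. Alternatively, suppose there are lower semicontinuous $g_k\ge m_k$, with $L_kg_k\le o(1)N_k/m_k$ in $\{m_k>0\}$, whose lower limit along every subsequence is $x_1/(p-1)$ in $\{x_1>0\}$. Then $\bar\zeta=0$ on $\{x_1=0\}$, and $\phi$, extended by zero, solves $L_0\phi=0$ in all of $Q$.
\end{lem}

\begin{proof}
Off the hyperplane the convergence of $\zeta_k$ is smooth and $L_0\phi=0$. We often omit the index $k$.

(i) Rescale so that $\rho=\Lambda=1$. Along a subsequence, take $X_k=(y_k,t_k)\to X$ and a unit vector $e$ with $\zeta(X_k)\cdot e\to\bar\zeta(X)$. We have $|\zeta|\le2$ in $\ol Q_1(X_k)$. Put
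\[\Omega=Q_1(X_k)\cap\{\zeta\cdot e>\theta\},\qquad \varphi(s)=s^2+\int_0^s\arctan(s'/\eta)\,ds',\]
so that $\varphi''(s)=2+\eta/(\eta^2+s^2)$. In $\Omega$ we have $m^2\ge\theta^2(u_1^2+\eta^2)$. By \eqref{flat},
\[N/m\le C_\theta\big(|\nabla\zeta|+\varphi''(u_1)|\nabla u_1|\big).\]
The bound $u_t\ge1/2$ gives $1\le C|\nabla u_1|^2+C\eta^2|\nabla\zeta|^2$, and hence
\[2\le\varphi''\le C\varphi''|\nabla u_1|^2+C\eta|\nabla\zeta|^2.\]
Thus, for every $\delta>0$ and large $k$,
\[1+N/m\le\delta|\nabla\zeta|^2+C_{\theta,\delta}\,\varphi''|\nabla u_1|^2\quad\text{in }\Omega .\]
Now $L|\zeta|^2\ge2\lambda|\nabla\zeta|^2$ and $L\varphi(u_1)\ge\lambda\varphi''|\nabla u_1|^2$. So for large $A=A(n,p,\theta)$, the function
\[\Psi=\zeta\cdot e-2\theta+\tfrac\theta4|\zeta|^2+A\varphi(u_1)-2|x-y_k|^2+2(t-t_k)\]
satisfies $L\Psi\ge N/m$ in $\Omega$. The quadratic term in $\zeta$ is used as in \cite[Lemma 4.1]{JS}.

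Where $\zeta\cdot e\le\theta$, and on the parabolic boundary of $Q_1(X_k)$, we have $\Psi\le A\varphi(u_1)\le A'|u_1|$. Choose $\tau$ with $A'\tau/(p-1)\le\theta/4$, and apply the maximum principle to $\Psi+A'u_1$ in $\Omega\cap\{x_1<\tau\}$. This function is at least $2\theta-o(1)$ at $X_k$. It is at most $\theta/2+o(1)$ on the parabolic boundary outside $\{x_1=\tau\}$. Hence there are points
\begin{equation}\label{Yk}
Y_k\in\ol\Omega\cap\{x_1=\tau\}\quad\text{with}\quad\Psi(Y_k)\ge\theta .
\end{equation}
Any limit of $Y_k$ proves (i).

(ii) Suppose $\bar\zeta(X)>0$ at a point of the hyperplane, and run the argument above. If $\phi=0$ in $\{x_1>0\}$, we contradict (i). Under the other hypothesis, comparison in $\Omega$ gives $\Psi\le A'g_k$ throughout $Q_1(X_k)$. The functions $\Psi$ converge locally uniformly in $\{x_1>0\}$, so their limit is at most $A'x_1/(p-1)$. This contradicts \eqref{Yk}.

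Thus $\bar\zeta=0$ on the hyperplane, and $\zeta_k\to\phi$ locally uniformly. The integrals below are over compact subcylinders. Given $\delta>0$, we have $|\xi'|\le\delta\eta$ in a fixed strip around the hyperplane for large $k$. Outside the strip, $\varrho=O(\eta)$. Lemma \ref{int} and a dyadic decomposition in $m$ give
\[\int\varrho^2|\nabla^2u|^2\le\int\min\Big(1,\frac{\delta^2\eta^2}{m^2}\Big)|\nabla^2u|^2+O(\eta^2)\le C\delta\eta+O(\eta^2).\]
Since $|\nabla^2u|\ge c$ almost everywhere, $\int\varrho^2(1+|\nabla^2u|^2)=o(\eta)$. The energy inequality for $L_0u_j=\partial_j(L_0u)$, $j\ge2$, yields
\[\int|\nabla\xi'|^2\le C\eta^2+C\int|L_0u|^2=o(\eta).\]
By \eqref{flat} and the Cauchy--Schwarz inequality, $\int|L_0u|=o(\eta)$. Therefore $L_0\phi=0$ in distributions.
\end{proof}

\begin{lem}\label{ucp}
Let $u$ be a solution in $\R^n\times(-\infty,0]$ with $\eps=0$ and $u_t=1$. If $u=U$ in $\{x_1>0\}$, then $u=U$.
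\end{lem}

\begin{proof}
We claim that for some $\delta>0$ the following holds whenever $y_1=0$. If $m\le2r/(p-1)$ and $|\xi'|\le\delta r$ in $B_r(y)$, then
\[m\le\frac r{p-1}\quad\text{and}\quad|\xi'|\le\frac18\sup_{B_r(y)}|\xi'|\quad\text{in }B_{r/2}(y).\]
Otherwise, rescale counterexamples with $\delta\to0$ to the unit ball. Their limit has $\xi'=0$ and $(p-1)u_{11}=1$, so it is $U$. This gives the first inequality. The second is trivial if $\sup|\xi'|=0$. If not, apply Lemma \ref{F}(ii) with $\eta=\sup|\xi'|$. The limit $\phi$ is analytic and vanishes in a half-ball, so $\phi=0$. The claim follows.

By Lemma \ref{blow}, its hypothesis holds at some radius for all $y$ near a typical point $y_0$ of the hyperplane. Iterating, we get $|\xi'|\le C|x_1|^3$ near $y_0$. Moreover, the rescalings at such $y$ converge to $U$ as $r\to0$, uniformly in $y$. Hence $m\ge c|x_1|$ near $y_0$, and interior estimates give $|\nabla^2u|\le C$ and $|\nabla\xi'|\le Cx_1^2$.

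By \eqref{flat}, the time independent $C^{1,1}$ function $W=u-U$ satisfies $|L_0W|\le C|\xi'|\le C|\nabla W|$ near $y_0$. A solution of such an inequality that vanishes in an open subset of a ball vanishes in the ball \cite[Theorem 17.2.6]{H}. Finally, $u$ is analytic off $\Sigma$, so the identity $W=0$ continues to all of $\{x_1<0\}$.
\end{proof}

\section{A maximum principle near the critical set}

Let $u$ be a solution near $D=\ol Q_r(X^*)$. For $X=(x,t)\in D$ and a parameter $\sigma\in(0,1)$, define
\begin{gather*}
\mathcal C(X)=\big\{(y,s)\in D:\ |y-x|\le5p\,m(X),\ |s-t|^{1/2}\le5p\,m(X)\big\},\\
q(X)=\min_{e\in\mathbb S^{n-1}}\max_{\mathcal C(X)}|\xi-(\xi\cdot e)e|,\qquad \Phi=\min(m,q),\qquad \mathfrak m=m+m^2+\sigma\Phi .
\end{gather*}
Here $e$ is identified with $(e,0)$. The function $\mathfrak m$ is upper semicontinuous, and $m\le\mathfrak m\le3m$ where $m\le1$. It will never be differentiated.

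\begin{lem}\label{key}
There is $\sigma=\sigma(n,p)\in(0,1/3)$, and for all $K,r>0$ there is $m_*=m_*(n,p,K,r)\in(0,1)$, with the following property. Let $m\le K$ and $|u_t-1|\le\sigma$ in $D$. Let $f$ be bounded and upper semicontinuous, with $Lf\ge0$ off $\Sigma$. Let $|\nabla\psi|+|\nabla^2\psi|+|\psi_t|\le\sigma^2$. If $X_0\in Q_{r/2}(X^*)$ and $0<m(X_0)\le m_*$, then $X_0$ is not a maximum point of $f+\mathfrak m-\psi$ in $D\cap\{\sigma m\le m(X_0)\}$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\sigma\to0$, in which $m_0=m(X_0)$ is as small as we wish in terms of $\sigma,K,r$. We omit the index and pass to subsequences freely. Set
\[h=(f+\mathfrak m-\psi)(X_0)-f-m-m^2+\psi .\]
Then $h\ge\sigma\Phi$ in $\{\sigma m\le m_0\}$, with equality at $X_0$. By \eqref{lin},
\begin{equation}\label{hineq}
L(h+m)\le C\sigma^2\frac Nm-c,\qquad Lh\le C\sigma^2\frac Nm-\lambda\frac{N^2}m-c .
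\end{equation}
If $\Phi(X_0)=0$, then $N(X_0)=0$ and $h$ has a local minimum at $X_0$, contrary to \eqref{hineq}. So $\Phi(X_0)>0$.

\emph{Step 1: the limit is $U$.} Choose $d\le m_0$ with
\[\sup_{Q_d(X_0)}|\xi-\xi(X_0)|+d=m_0.\]
We may assume $d/m_0\to M$. The sequence $u^{X_0,d}$ is admissible. So $(d/m_0)u^{X_0,d}$ converges to a solution with
\[u_t=M,\qquad m(0)=1,\qquad\sup_{Q_1}|\xi-\xi(0)|+M=1.\]
In these variables the sets $\{\sigma m\le m_0\}$ exhaust $\R^n\times(-\infty,0]$. The lower limit $\underline h$ of $h/m_0$ is nonnegative, vanishes at the origin, and satisfies $L\underline h\le-\lambda N^2/m$ off $\Sigma$. By the strong maximum principle, $\underline h=0$ and $N=0$ on the component of $\{m>0\}$ containing the origin.

If $M=0$ or $\eps>0$ in the limit, then $\xi$ is constant and $M=0$, contradicting the normalization. So $M>0$, $\eps=0$, and the component is a half-space. Lemma \ref{ucp} now identifies the limit.

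From here on, replace $u$ by $u^{X_0,m_0}$ and $h$ by $h/m_0$. The inequalities \eqref{hineq} persist without the terms $-c$. After a rigid motion, a time shift and the addition of a constant, we have
\[u\to U\ \text{ in }\R^n\times(-\infty,0],\qquad X_0\to((p-1)e_1,t_0),\quad t_0\in[-25p^2,0],\]
where the top of $\mathcal C(X_0)$ is at time $0$. Convergence after time $t_0$ follows from $|u_t-1|\le\sigma$. Thus $\eta:=q(X_0)=\Phi(X_0)\to0$. By a rotation tending to the identity, we may assume that $e_1$ attains the minimum defining $q(X_0)$.

\emph{Step 2: growth of $\zeta=\xi'/\eta$.} On each compact subset of $\{x_1>0\}$ we have $N\le C\Phi$. This follows from interior estimates for $L(\xi-(\xi\cdot e)e)=0$, and from \eqref{flat} with $e$ in place of $e_1$. Hence $\hat h=h/(\sigma\eta)$ satisfies there
\[\hat h\ge\Phi/\eta,\qquad \hat h(X_0)=1,\qquad L\hat h\le C\sigma\hat h .\]
Along any subsequence, its lower limit is a nonnegative supersolution of $L_0$ in the half-space, possibly infinite at some points.

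If this limit exceeds $AR$ on $P_R=\ol B_R(2Re_1)\times\{-R^2\}$, with $R$ large, then it is at least $cA$ at $((p-1)e_1,t_0)$. This is the Hopf lemma for $L_0$, rescaled. Consequently, for each large $R$ there are eventually points $Y$ near $P_R$ with $q(Y)=\Phi(Y)\le CR\eta$, where $C$ is independent of $R$.

Since $\mathcal C(Y)\supset Q_R$, we get a direction $e_R$ with $|\xi-(\xi\cdot e_R)e_R|\le CR\eta$ in $Q_R$. Evaluate this at $(Re_1/2,0)$, where $|\xi|$ is comparable to $R$. Up to sign, $|e_{2R}-e_R|\le C\eta$. For a fixed initial $R$, evaluation at $X_0$ gives $|e_R-e_1|\le C\eta$. Summing, we find that the upper limit $\bar\zeta$ of $|\zeta|$ satisfies
\begin{equation}\label{growth}
\Lambda(R):=\max_{\ol Q_R}\bar\zeta\le CR\log R\quad\text{for large }R.
\end{equation}

\emph{Step 3: times before $t_0$.} By Step 1, Lemma \ref{F}(ii) applies for $t<t_0$ with $g=h+m$. So $\zeta$ converges there to an ancient solution of $L_0\phi=0$ that vanishes on $\{x_1=0\}$. By \eqref{growth} its growth is subquadratic, so $\phi=x_1\mathbf c/(p-1)$ for a constant vector $\mathbf c$. The last component of $\mathbf c$ is zero, since that of $\zeta$ is constant.

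Thus $\xi'-\eta u_1\mathbf c=o(\eta)$ locally in $\{t<t_0\}$. Rotate the coordinates by $O(\eta)$ so that the new $e_1$ is parallel to $(1,\eta\mathbf c)$. Then $\bar\zeta=0$ for $t<t_0$, and \eqref{growth} still holds.

\emph{Step 4: times in $[t_0,0]$.} Take $\theta=1/100$ in Lemma \ref{F}(i). Off the hyperplane, $L_0\phi=0$, and $\phi=0$ for $t<t_0$. A quadratic barrier therefore gives $|\phi|\le CR^{-2}\Lambda(4R)$ on $\ol Q_{3R}\cap\{x_1=\tau R\}$. For large $R$, the lemma implies $\bar\zeta\le4\theta\Lambda(4R)$ on $\ol Q_{2R}\cap\{x_1=0\}$. The same barrier in the two halves of $Q_{2R}$ gives
\[\Lambda(R)\le(4\theta+CR^{-2})\Lambda(4R)\le\tfrac1{20}\Lambda(4R).\]
With \eqref{growth}, this forces $\bar\zeta=0$. Hence $q(X_0)=o(\eta)$, a contradiction.
\end{proof}

We fix this $\sigma$. The lemma will be applied to limits of subsolutions.

\begin{defn}
Let $u$ be either (I) a solution with $|u_t-1|\le\sigma$, or (II) a type II limit. A bounded upper semicontinuous $f$ is a \emph{generalized subsolution} if $Lf\ge0$ off $\Sigma$, and the following holds near each point of $\Sigma$. The function $f$ is the upper limit of uniformly bounded continuous $f_k$ with $L_kf_k\ge0$, where $L_k$ is the linearization at a regular solution $v_k$, and $v_k\to u$. We require $|\partial_tv_k-1|\le\sigma$ in case (I), and $\sup|\partial_tv_k|\le2\inf|\partial_tv_k|\to0$ in case (II).
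\end{defn}

\begin{prop}\label{T}
Let $f\le1$ be a generalized subsolution in $Q_2$, with $f\le0$ where $m\ge s$. Then $f\le\varpi(s)$ in $\ol Q_{1/2}$, where $\varpi$ is independent of $f$ and $\varpi(s)\to0$ as $s\to0$. In case (I) one can take $\varpi(s)=Cs$, with $C$ depending only on $n$, $p$ and a bound for $m$ in $Q_2$.
\end{prop}

\begin{proof}
\emph{Case (I).} By translation, it suffices to bound $f(0)$ using only $D=\ol Q_1$. We may assume $m(0)<s\le\sigma m_*$. Let $\psi=\kappa(|x|^2-t)$, where $\kappa$ is a small multiple of $\sigma^2$. Let $X_0$ maximize
\[G=\tfrac\kappa4f+\mathfrak m-\psi\quad\text{in }D\cap\{m\le s/\sigma\}.\]
If $X_0\notin Q_{1/2}$ or $m(X_0)\ge s$, then $\frac\kappa4f(0)\le G(X_0)\le3s/\sigma$, as required.

Otherwise Lemma \ref{key} gives $m(X_0)=0$. Along a subsequence, take $X_k\to X_0$ with $f_k(X_k)\to f(X_0)$. On $\ol Q_r(X_k)$, with $r$ small and fixed, maximize
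\[\tfrac\kappa4f_k+\tfrac13\mathfrak m_k-\psi-\psi(\cdot-X_k).\]
The upper limit of these functions is at most $G-\psi(\cdot-X_0)$, and their values at $X_k$ tend to $G(X_0)$. So the maximum points converge to $X_0$, and $0<m_k\to0$ at them. This contradicts Lemma \ref{key} for $v_k$.

\emph{Case (II).} If $\Sigma$ is empty there is nothing to prove, so let $n=2$ and $p>2$. For a solution $v$, write $(a_{ij})=\operatorname{diag}(a,1)$, with $1\le a\le p-1$, in a frame whose first vector is parallel to $\nabla v$. Let $\tilde m=(m^2+\ell^2)^{1/2}$, where $\ell\ge0$, and let $0<\beta<1$. Using $av_{11}+v_{22}=v_t$, we find
\begin{equation}\label{power}
\begin{split}
L\tilde m^\beta&\ge\beta\tilde m^{\beta-2}\big(av_{12}^2+v_{22}^2-(1-\beta)(av_{11}^2+v_{12}^2)\big)\\
&\ge\tilde m^{\beta-2}\big(c_\beta|\nabla^2v|^2-C_\beta v_t^2\big).
\end{split}
\end{equation}
For the $p$-harmonic function $u$, the same computation gives $L\log m\ge0$.

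Near a critical point $x_*$ of $u$, we have $m^\beta\ge|x-x_*|^2$ if $\beta$ is small. By \eqref{lin} and \eqref{power}, $\mathcal B=C_1|x-x_*|^2+C_2m^\beta$ then satisfies $L\mathcal B\ge1$ for suitable $C_1,C_2$. Suppose $m\ge s$ on $\partial B_\rho(x_*)$, with $\rho$ small. Apply the maximum principle to
\[f+(t-t_*)+\mathcal B+\delta\log m\quad\text{in }(B_\rho(x_*)\setminus\{x_*\})\times(t_*-1,t_*],\]
and let $\delta\to0$. We get $f(\cdot,t_*)\le\sup_{B_\rho(x_*)}\mathcal B$ in the punctured disc. We can let $\rho\to0$ as $s\to0$, so this proves the assertion off $\Sigma$.

It remains to show that $f(X)\le\sup_{\ol Q_r(X)\setminus\Sigma}f$ for $X\in\Sigma$ and small $r$. Put $M=\sup|\partial_tv_k|$. Appendix B shows that, for some $c_0>0$,
\begin{equation}\label{sublevel}
|Q_{2r}(X_k)\cap\{m_k\le 2\mu\}|\le C(\mu+M)^{c_0}\quad\text{for all }\mu>0,
\end{equation}
uniformly in large $k$. Here $X_k=(y_k,t_k)\to X$ are chosen with $f_k(X_k)\to f(X)$. Take $\beta<\min(1,c_0/6)$ and $\ell=M^{1+\beta}$.

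Suppose the desired inequality fails. For large $A$ and small $\delta$, the function $f_k+A(t-t_k)+\delta\tilde m_k^\beta$ then attains its maximum over $\ol Q_r(X_k)$ at a point $Y\in Q_{r/2}(X_k)$ with $\mu:=m_k(Y)\to0$. Subtract the function from its maximum and divide by $\delta$. This gives $h\ge0$ with
\[h(Y)=0,\qquad L_kh\le C-L_k\tilde m_k^\beta.\]
If $\mu\le\ell/2$, the Hessian of $\tilde m^\beta$ in the gradient variable is at least $c\ell^{\beta-2}I$ at $Y$. Then $L_k\tilde m_k^\beta\ge c\ell^{\beta-2}M^2=cM^{\beta^2-\beta}\to\infty$ there, which is impossible at a minimum of $h$. So $\mu>\ell/2$.

Let $G=|\nabla v_k-\nabla v_k(Y)|^2/\mu^2$ and $\Omega=Q_r(X_k)\cap\{G<1/4\}$. In $\Omega$, both $m_k$ and $\tilde m_k$ are comparable to $\mu$. By \eqref{power}, for small $c_1$ the function $H=\mu^{-\beta}h+c_1G$ satisfies in $\Omega$
\[L_kH\le E-c|\nabla^2v_k|^2/\mu^2,\qquad E=C\mu^{-\beta}+CM^2/\mu^2\le C(\mu+M)^{-2\beta}.\]
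Absorbing the drift gives $a_{ij}H_{ij}-H_t\le E+C|\nabla H|^2$. For large $C'$, the function $V=(e^{-C'H}-e^{-C'c_1/4})^+$ therefore satisfies
\[a_{ij}V_{ij}-V_t\ge-C'E\mathbf 1_\Omega.\]
It vanishes outside $\Omega$, and $V(Y)$ is a fixed positive number. The Krylov--Safonov local maximum principle \cite{IS} bounds $V(Y)$ by the $L^3$ norms of $V$ and of the source. So $V(Y)\le C(1+E)|\Omega|^{1/3}$. By \eqref{sublevel} this tends to zero, a contradiction.
\end{proof}

\begin{cor}\label{attain}
If a generalized subsolution attains its maximum over $\ol Q_r(X)$ at $X$, then it also attains it at a point of $\ol Q_r(X)\setminus\Sigma$.
\end{cor}

\begin{proof}
Rescale to $Q_2$ and choose $s$ with $\varpi(s)<1$. If the conclusion fails, then $f\le f(0)-\delta$ on the compact set $\ol Q_2\cap\{m\ge s\}$ for some $\delta>0$. Apply Proposition \ref{T} to $1+(f-f(0))/\delta$.
\end{proof}

\section{H\"older estimates for the time derivative}

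In this section $u_k$ is an admissible sequence of regular solutions, with limit $u$ as in Lemma \ref{cpt}. We first show that if $\partial_tu_k$ tends to $1$ in a weak sense, then it does so uniformly. We then prove a strong minimum principle. Together these rule out a failure of H\"older decay.

\subsection{From weak to uniform closeness}

We use the following observation.

$(*)$ \emph{Let $\eps>0$, and let $g$ be smooth in a closed cylinder, with $|g_t-1|\le\beta$ and $|a_{ij}(\nabla g)g_{ij}-1|\le\beta$. Then the solution $v$ with boundary values $g$ has $|v_t-1|\le\beta$.}

Indeed, $v$ lies between the two functions $g(\cdot,t_0)+(1\pm\beta)(t-t_0)$, where $t_0$ is the initial time. One then compares $v$ with its translates in time.

\begin{prop}\label{unif}
In type I, assume $u_t=1$. In type II, assume that $\partial_tu_k\to1$ locally uniformly off $\Sigma$, and that $|\partial_tu_k|\le2$ on each compact set for large $k$. Then $\partial_tu_k\to1$ uniformly in $\ol Q_1$.
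\end{prop}

\begin{proof}
We may assume $\Sigma\neq\emptyset$. All comparison functions below use the same $\eps$ as the solution they approximate.

\emph{Step 1: for every $\eta>0$ and large $k$, there is a solution $v$ in $Q_5$ with $|u_k-v|+|v_t-1|\le\eta$.}

In type I, solve $a_{ij}(\nabla V_k)\partial_{ij}V_k=1$ in $B_6$ with boundary values $u_k(\cdot,0)$. By the interior and boundary H\"older estimates, every subsequence has a uniform limit $V$, and $t+V$ solves \eqref{main}. Compare $u$ with $c(t+V)$ in $B_6\times(-T,0]$, where $0<c<1$. Letting $T\to\infty$ and then $c\to1$ gives $u(\cdot,0)\le V$. The reverse inequality is symmetric. So $v=t+V_k$ works.

In type II, take a disc $B\supset\ol B_5$ with no critical point on its boundary. Take a smooth $\chi(x)\in[0,1]$ that equals $1$ near $\partial B$ and $0$ near the critical points in $B$. For $|c|\le3$ solve
\[a_{ij}(\nabla V^c)V^c_{ij}=c+\chi\,(V^c-u_k(\cdot,0))\ \text{ in }B,\qquad V^c=u_k(\cdot,0)\ \text{ on }\partial B .\]
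Any limit of $V^c/K_k$ is $p$-subharmonic where it exceeds $u$ and $p$-superharmonic where it is below $u$. By comparison \cite{JLM}, it equals $u$.

The function $f=-\partial_cV^c\ge0$ vanishes on $\partial B$ and solves $Lf=\chi f-1$, with $L$ evaluated at $V^c$. We claim that it is bounded uniformly in $c$ and large $k$. Suppose $\max f\to\infty$. At a maximum point $\chi f\le1$, so these points stay away from $\partial B$. Near $\Sigma$, the function $V^c+ct$ is a regular solution. So the upper limit $\bar f$ of $(f-t)/\max f$ is a generalized subsolution with interior maximum $1$, and $L\bar f\ge\chi\bar f$ off $\Sigma$. By Corollary \ref{attain} and the strong maximum principle, $\bar f=1$ off $\Sigma$. This is impossible where $\chi>0$. Hence $|V^c-V^{c'}|\le C|c-c'|$.

Fix $\delta\in(0,1)$ and $T$. For large $k$ we have $|u_k-t-u_k(\cdot,0)|\le\delta$ on $\operatorname{supp}\chi\times[-T,0]$. Elliptic comparison in each time slice gives $V^3-\delta\le u_k-t\le V^{-3}+\delta$. If $\delta T\ge6C$, parabolic comparison then gives
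\[V^{1+2\delta}-\delta(1+|t|)\le u_k-t\le V^{1-2\delta}+\delta(1+|t|).\]
Thus $|u_k-t-V^1|$ and $|a_{ij}(\nabla V^1)V^1_{ij}-1|$ are $O(\delta)$ in $\ol Q_5$. Apply $(*)$ to $t+V^1$.

\emph{Step 2: improvement of the approximation.} We claim that there are $\eta_0$ and $C_0$ such that the following holds for all large $k$, all $Y\in\ol Q_1$ and all $r\le1$. Let $w=u_k^{Y,r}$, and let $v$ be a solution in $Q_4$ with
\[|w-v|\le\eta,\qquad|v_t-1|\le\beta,\qquad\eta+\beta\le\eta_0,\quad\eta>0.\]
Then there is a solution $\tilde v$ in $Q_{1/2}$ with
\[|w-\tilde v|\le\eta/128,\qquad|\tilde v_t-1|\le\beta+C_0\eta .\]

Suppose not, and take counterexamples with $\eta+\beta\to0$ and $k,C_0\to\infty$. The functions $w$ have a limit as in Lemma \ref{cpt}, with time derivative $1$ in type I. In this step $m$ and $\Sigma$ refer to that limit. Choose $s$ with $\varpi(s)\le2^{-10}$. Take a smooth cutoff $\chi\ge0$, compactly supported in $Q_3\setminus\Sigma$ and equal to $1$ near $\ol Q_2\cap\{m\ge s\}$. For a large constant $A$ and $|\tau|\le1$, solve
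\[v^\tau_t=a_{ij}(\nabla v^\tau)v^\tau_{ij}-A\chi(v^\tau-w)\ \text{ in }Q_3,\qquad v^\tau=v+\tau\eta\ \text{ on }\partial_pQ_3 .\]
These solutions equal $v+\tau\eta$ near the initial time. They are smooth up to the boundary, and depend smoothly on $\tau$ by the implicit function theorem. Since $w$ solves the same equation, $v^{-1}\le w\le v^1$ and $|v^\tau-w|\le2\eta$. So $v^\tau$ has the same limit as $w$, with the same normalization. By Theorem \ref{known} and the Schauder estimates, the convergence is smooth off $\Sigma$.

Interior estimates for $w-v$ give $|w_t-1|\le\beta+C\eta$ on $\operatorname{supp}\chi$. With $L^\tau$ the operator $L$ at $v^\tau$, we have
\[L^\tau v^\tau_t=A\chi(v^\tau_t-w_t)+A\chi_t(v^\tau-w).\]
The maximum principle gives $|v^\tau_t-1|\le\beta+C\eta$, where $C$ depends on $A$ and $\chi$ but not on $k$.

The function $f=\eta^{-1}\partial_\tau v^\tau$ satisfies $0\le f\le1$ and $L^\tau f=A\chi f$. For any choice of $\tau=\tau_k$, its upper limit $\bar f$ is therefore a generalized subsolution, with $L\bar f\ge A\chi\bar f$ off $\Sigma$. A local quadratic barrier gives $\bar f\le C/A$ on $\ol Q_2\cap\{m\ge s\}$, with $C$ independent of $A$. Fix $A$ so that this is at most $2^{-10}$. By Proposition \ref{T}, $\bar f\le2^{-9}$ in $\ol Q_{1/2}$. Hence $f\le2^{-8}$ there for all $\tau$ and large $k$. Integrating in $\tau$,
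\[|w-v^0|\le v^1-v^{-1}\le\eta/128\quad\text{in }\ol Q_{1/2}.\]
Now $(*)$ with $g=v^0$ produces $\tilde v$ with a constant independent of $k$. This contradiction proves the claim.

\emph{Step 3: iteration.} Start from Step 1 with $(2+2C_0)\eta\le\eta_0$, and apply Step 2 at the radii $r_j=8^{-j}$. We obtain solutions $v_j$ in $Q_4$ with
\[|u_k^{Y,r_j}-v_j|\le2^{-j}\eta,\qquad|\partial_tv_j-1|\le(1+2C_0)\eta .\]
Since $u_k$ is smooth, letting $j\to\infty$ gives $|\partial_tu_k(Y)-1|\le(1+2C_0)\eta$.
\end{proof}

\subsection{Crossing the critical set}

\begin{prop}\label{S}
Let $z_k$ be locally uniformly bounded solutions of $L_kz_k=0$ that converge off $\Sigma$. Suppose their lower limit $z$ is nonnegative, and put $Z=\{z=0\}$. In type I, assume $u_t=1$ on $Z\setminus\Sigma$. If $Z\setminus\Sigma$ contains a point at time $t_1$, then $z=0$ for $t\le t_1$. In type I, also $u_t=1$ for $t\le t_1$.
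\end{prop}

\begin{proof}
If $\Sigma$ is empty or the limit is of type II, the classical strong maximum principle suffices. So consider type I with $\eps=0$.

The set $E_t=\{x:(x,t)\in Z\setminus\Sigma\}$ is a union of components of $\{m(\cdot,t)>0\}$. As we move backward in time from one of its points, $z$ remains zero as long as $m>0$. Meanwhile $\nabla u_t=0$, so $m$ does not change. Thus $E_t\times(-\infty,t]\subset Z\setminus\Sigma$.

Fix $t_0<t_1$ such that $\mathcal H^{n-1}$-almost every critical point at time $t_0$ is typical, and let $E=E_{t_0}$. Since $Z$ is closed and $u$ is continuous, it suffices to prove that $E$ has full measure.

Suppose it does not. Federer's criterion \cite[Section 5.11]{EG} implies that if a set and its complement have positive measure, their essential boundary has positive $\mathcal H^{n-1}$ measure. So there is a typical point $X_0=(x_0,t_0)\in Z\cap\Sigma$ at which both $E$ and its complement have positive upper density.

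\emph{Blow-ups at $X_0$.} Let $r_j\to0$ be radii at which the density of $E$ is bounded below, and put $E_j=(E-x_0)/r_j$. By Lemma \ref{blow}, we may assume $u^{X_0,r_j}\to v$. The time derivative is $1$ over $E_j$, so Lemma \ref{int} gives $|E_j\cap B_1\cap\{m_j<s\}|\le Cs$. Hence some points of $E_j$ converge to a point in a component $\Omega$ of $\{\nabla v(\cdot,0)\ne0\}$. Every compact subset of $\Omega$ then lies in $E_j$ for large $j$. By Lemma \ref{blow}, $v=U_e$ and $\Omega=\{x\cdot e>0\}$.

In particular, a fixed lower bound for the density of $E$ at a sufficiently small radius $r$ implies the lower bound $1/3$ at all radii in $[r/2,r]$. By induction, this holds at all small radii. So there are directions $e_r$ with
\[u^{X_0,r}-U_{e_r}\to0,\qquad e_r-e_{r/2}\to0\qquad(r\to0),\]
such that $E$ fills the half of $B_r(x_0)$ in the direction $e_r$, up to a vanishing fraction.

For small $r$, the upper limit of $|\partial_tu_k-1|$ on $\ol Q_{2r}(X_0)$ is less than $\sigma$. Otherwise, a diagonal sequence of rescalings centered at the offending points would converge to a translate of some $U_e$, contradicting Proposition \ref{unif}.

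\emph{Passing to the other side.} Fix a small $s$ such that $\varpi(s)\le1/4$ for $u^{X_0,r}$, for all small $r$. Let
\[G_r=\big\{X_0+(rx,r^2t):\ (x,t)\in\ol Q_2,\ x\cdot e_r\le-(p-1)s/4\big\}.\]
This set avoids $\Sigma$ for small $r$. We claim that it meets $Z$. If not, $z$ has a positive minimum on it. In the rescaled variables, consider the generalized subsolution
\[f=\big(\tfrac12-Az-s^{-1}\nabla u^{X_0,r}\cdot e_r\big)^+ .\]
For large $A$, it vanishes on $G_r$. Elsewhere in $Q_2$ we have $\nabla u^{X_0,r}\cdot e_r\ge-s/2$, and this quantity is at least $s/2$ where $m\ge s$. So $f\le1$, and $f=0$ where $m\ge s$. But $f(0)=1/2$, contrary to Proposition \ref{T}.

The sets $G_r$ and $G_{r/2}$ overlap in every time slice of $G_{r/2}$. So a zero of $z$ in $G_{2^{-j}r}$ propagates, within its time slice, to $G_r$. Letting $j\to\infty$, we find that the top slice of $G_r$ lies in $Z$. Thus $E$ also contains the component on the other side, for all small $r$. Its density at $x_0$ is therefore $1$, a contradiction.
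\end{proof}

\begin{cor}\label{smp}
Suppose $\limsup_k\sup_{Q_R}|\partial_tu_k|\le1$ for every $R$, and $\partial_tu_k(X_k)\to1$ for some $X_k\to0$. Then $\partial_tu_k\to1$ uniformly in $\ol Q_1$.
\end{cor}

\begin{proof}
We may pass to subsequences. Let $\rho_k\le1$ be the largest radius with $|\partial_tu_k-1|\le\sigma/2$ in $Q_{\rho_k}(X_k)$.

Suppose first that $\inf\rho_k>0$. The upper limit of $\partial_tu_k(X_k+\cdot)$ is then a generalized subsolution near the origin, where it has its maximum $1$. By Corollary \ref{attain}, $\partial_tu_k\to1$ at noncritical points arbitrarily close to the origin. Apply Proposition \ref{S} to $z_k=1-\partial_tu_k$, and then Proposition \ref{unif}.

If $\rho_k\to0$, the case just proved applies to $u_k^{X_k,\rho_k}$. This contradicts the maximality of $\rho_k$.
\end{proof}

\subsection{The a priori estimate}

\begin{thm}\label{apriori}
There are $\alpha>0$ and $C$, depending only on $n$ and $p$, such that every regular solution near $\ol Q_1$ with $m+|u_t|\le1$ satisfies
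\[\osc_{Q_r}u_t\le Cr^\alpha\quad\text{for }0<r\le1 .\]
In case (B), also $|\nabla^2u(0)|\le C$.
\end{thm}

\begin{proof}
We blow up at an extremal scale, as in Simon's proof of the Schauder estimates \cite{Simon}. If the first assertion fails, then for each $k\ge2$ there is a solution $v_k$ with
\[\max_{0<r\le1}r^{-1/k}\osc_{Q_r}\partial_tv_k\ge k.\]
The maximum is attained because $v_k$ is smooth, say at $\rho_k$. Then $\rho_k\le(2/k)^k$, and $M_k:=\max_{\ol Q_{\rho_k}}|\partial_tv_k|\ge\rho_k^{1/k}$. Put
\[u_k=\pm M_k^{-1}v_k^{0,k\rho_k},\qquad R_k=(k\rho_k)^{-1}.\]
Choose the sign so that the range of $\partial_tu_k$ on $\ol Q_{1/k}$ is $[1-\omega_k,1]$, with $0<\omega_k\le2$. We have
\begin{equation}\label{ext}
m_k\le R_k(kR_k)^{1/k},\qquad \osc_{Q_s}\partial_tu_k\le(ks)^{1/k}\omega_k\quad(1\le s\le R_k).
\end{equation}
So $u_k$ is admissible. Since $(ks)^{1/k}\to1$, Corollary \ref{smp} applies and gives $\omega_k\to0$. Thus $\partial_tu_k\to1$ locally uniformly.

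Let $z_k=(1-\partial_tu_k)/\omega_k$, and pass to a subsequence that converges off $\Sigma$. By \eqref{ext}, the lower limits of both $z_k$ and $1-z_k$ are nonnegative. Both vanish at the origin. By Corollary \ref{attain}, each has a noncritical zero in $\ol Q_1$. By Proposition \ref{S}, both vanish for $t\le-1$. But their sum is $1$ off $\Sigma$, a contradiction.

In case (B), let $r=m(0)$. If $r\le1/R_0$, Lemma \ref{dbl} shows that $u^{0,r}$ has $m\le C$ in $Q_2$, and $m(0)=1$. By Theorem \ref{known}, $m\ge1/2$ in a cylinder of fixed size. The Schauder estimates then bound its Hessian at the origin, which equals $\nabla^2u(0)$. If $r>1/R_0$, the same argument applies without rescaling.
\end{proof}

\section{Approximation and proof of the main results}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Normalize $\|u\|_{L^\infty(Q_1)}=1$. For $0<\eps<1$, let $u^\eps$ solve \eqref{reg} in $Q_{7/8}$ with boundary values $u$. Then $|u^\eps|\le1$, and $u^\eps\to u$ by \cite[Section 5]{JS}. Theorem \ref{known} bounds $m$ and $u^\eps_t$ in $Q_{3/4}$, uniformly in $\eps$.

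After a fixed rescaling, Theorem \ref{apriori} applies at every point of $Q_{1/2}$. It bounds $u_t^\eps$ in $C^\alpha(Q_{1/2})$, and in case (B) it bounds $\nabla^2u^\eps$ in $L^\infty(Q_{1/2})$. Decrease $\alpha$ so that $\alpha\le\alpha_0$, and let $\eps\to0$. The Arzel\`a--Ascoli theorem gives \eqref{est1} and \eqref{est2}. Continuous differentiability in all of $Q_1$ follows by scaling.
\end{proof}

\appendix
\section{Appendix A}

\begin{proof}[Proof of Lemma \ref{int}]
The divergence structures used here are of the kind found in \cite{HL,DPZZ,FPS}. By homogeneity, approximation and lower semicontinuity, we may assume $K=1$ and $\eps>0$.

Let $H$ be the Hessian of $u+\eps x_{n+1}$, and let $B$ be its restriction to $\nu^\perp$. Put $T=\operatorname{tr}B$, and write $H\nu=h\nu+y$ with $y\perp\nu$. Then
\[N^2=|B|^2+|y|^2,\qquad |H|^2\le h^2+2N^2,\qquad u_t=T+(p-1)h,\qquad\nabla m=h\nu+y .\]
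Since $y-T\nu=m^{-1}(H\xi-\xi\operatorname{tr}H)$, direct differentiation gives
\[\Div(y-T\nu)=\frac{N^2-T^2-hT}m,\qquad \Div(u_t\nu)=m_t+\frac{u_tT}m .\]
Set $\kappa=(p-2)/(p-1)$ and $F=y-T\nu+u_t\nu/(p-1)=y+(h-\kappa T)\nu$. For a Lipschitz function $\varphi$ with primitive $\Gamma$, $\Gamma(0)=0$, we obtain
\begin{equation}\label{id}
\Div(\varphi(m)F)-\frac{\partial_t\Gamma(m)}{p-1}=\varphi(m)\frac{N^2-\kappa T^2}m+\varphi'(m)\big(|y|^2+h^2-\kappa hT\big).
\end{equation}

If $p<2$, then $N^2-\kappa T^2\ge N^2$. If $n=2$ and $p>2$, then $T^2=|B|^2+2\det B$, so $N^2-\kappa T^2\ge(1-\kappa)N^2-2\kappa\det B$. Moreover,
\[\frac{\det B}m=\frac{\eps^2}{m^3}\det\nabla^2u=\Div\Big(\operatorname{cof}(\nabla^2u)\,\frac{\eps\nabla u}{m(m+\eps)}\Big),\]
and the last vector field is bounded by $|H|$.

Let $\chi$ be a cutoff equal to $1$ in $Q_1$ and zero near $\partial_pQ_2$. Integrate \eqref{id} against $\chi^2$, first with $\varphi=1$ and then with $\varphi=\min(m/s,1)$. In both cases (A) and (B) this gives
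\[\int\chi^2\frac{N^2}m+\frac1s\int_{\{m<s\}}\chi^2|H|^2\le C+C\int\chi|H| .\]
Taking $s=2$ and using the Cauchy--Schwarz inequality bounds the right-hand side. Since $|u_t|\le C|H|$, the lemma follows.
\end{proof}

\section{Appendix B}

\begin{proof}[Proof of Lemma \ref{dbl} in case (B)]
An elliptic estimate is used in a similar way in \cite[Lemma 2.1]{KY}.

At a critical point of a $C^2$ $p$-harmonic function, the quadratic Taylor polynomial is $p$-harmonic. So each nonzero eigenvalue $\mu$ of its Hessian $H$ satisfies $\operatorname{tr}H+(p-2)\mu=0$. These eigenvalues are therefore equal. If there were $j\ge1$ of them, we would get $j+p-2=0$. Hence $H=0$.

By compactness, there is thus $\delta\in(0,1/2)$ with the following property. If $m\le1$ and $|u_t|\le\delta$ in $Q_1$, and $m(0)\le\delta$, then $\sup_{Q_\theta}m\le\theta/2$ for some $\theta\in[\delta,1/2]$. Choose $\gamma\le1/2$ with $\delta^\gamma\ge1/2$, so that $\theta/2\le\theta^{1+\gamma}$.

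Let $S(s)=\sup_{Q_s}m$. The inequality
\[S(s)\le4\delta^{-1}(m(0)+s^{1+\gamma})\]
holds for $s=R$. Suppose it holds for some $s\ge1$. If $S(s)\le\delta^{-1}(m(0)+s^{1+\gamma})$, it also holds for $s/2$. Otherwise the property above gives $S(\theta s)\le\theta^{1+\gamma}S(s)$, and it holds for $\theta s$. We thus reach a radius in $[2,2/\delta]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dbl} in case (A), and of \eqref{sublevel}]
Take $\gamma=1/2$. For almost every $t\in(-1,0)$, the function $f=u_1-iu_2$ belongs to $W^{1,2}_{\rm loc}$ and satisfies
\[f_{\bar z}=\mu f_z+\omega,\qquad|\mu|\le\frac{p-2}p,\qquad|\omega|\le|u_t| .\]
We use two facts from \cite[Chapters 3 and 5]{AIM}, with constants depending only on $p$.
\begin{itemize}
\item In $B_s$ this equation has a solution $h_s$ with $|h_s|\le Cs\|\omega\|_{L^\infty(B_s)}$.
\item All solutions of the homogeneous equation have the form $g\circ F$ with $g$ holomorphic. Here $F$ is a quasiconformal homeomorphism of $\mathbb C$ fixing $0$ and $1$. It is quasisymmetric, and $F$ and $F^{-1}$ are locally H\"older continuous.
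\end{itemize}

Let $\rho(s)=\min_{|z|=s}|F(z)|$. By quasisymmetry, there is $C_1\ge2$ with $|F|\le\rho(C_1s)/2$ in $B_s$, for all $s$. Put $s_j=4C_1^j$, and let $l$ be maximal with $s_l\le R$. In $B_4$,
\[f=h_{s_1}+\sum_{j=1}^{l-1}(h_{s_{j+1}}-h_{s_j})+(f-h_{s_l})=h_{s_1}+\sum_{j=1}^lg_j\circ F,\]
where $g_j$ is holomorphic and bounded by $Cs_j^{3/2}$ in $B_{\rho(s_j)}$.

Fix $J$ with $2^J\ge C_1^2$. On $F(B_4)\subset \ol B_{2^{-j}\rho(s_j)}$, the function $g_j$ differs from its Taylor polynomial of degree $J$ by at most $Cs_j^{3/2}2^{-jJ}\le Cs_j^{-1/2}$. Summing, we find a polynomial $P$ of degree at most $J$ with $|f-P\circ F|\le C$ in $B_4$. Quasisymmetry gives $\sup_{F(B_4)}|P|\le C\sup_{F(B_1)}|P|$. Hence
\[\sup_{B_4}|f|\le C\Big(1+\sup_{B_1}|f|\Big).\]
Since $|u_t|\le2$ in $Q_4$, it follows that $\osc_{Q_4}u\le C(1+\sup_{Q_1}m)$. Theorem \ref{known} completes the proof of the lemma.

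For \eqref{sublevel}, apply the same two facts to $v_k$ in a fixed disc. In each time slice, $f=g\circ F+O(M)$. The complex gradients converge to a function that is not identically zero. So the functions $g$ form a normal family with no identically zero limit, and they have a bounded number of zeros on compact sets. Factoring out these zeros, we cover $\{|g|\le\delta\}$ there by a bounded number of discs of radius $C\delta^c$. The H\"older continuity of $F^{-1}$ now gives \eqref{sublevel}.
\end{proof}

\end{document}
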